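\documentclass[11pt]{article}

\usepackage{microtype}
\usepackage{fullpage}
\usepackage{amsfonts,amsthm,mathtools,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[T1]{fontenc}
\usepackage{palatino}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lca}{\texttt{LCA-PREFIX}}

\begin{document}

\title{Local Computation Algorithms for Knapsack:\\ a short proof, without quantiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Local Computation Algorithm (LCA) answers queries about one solution of a large instance, reading little of the input and remembering nothing from one query to the next. Canonne, Li, and Umboh (2025) gave an LCA for Knapsack that samples items in proportion to their profit. With the total profit normalized to $1$, it gives access to a solution of profit at least $\OPT/2-6\eps$ using $(1/\eps)^{O(\log^* n)}$ samples. Their proof combines a value-estimation algorithm of Ito, Kiyoshima, and Yoshida (2012) with the reproducible median algorithm of Impagliazzo, Lei, Pitassi, and Sorrell (2022).

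We give a short, self-contained proof that uses neither. Our LCA runs the greedy algorithm on a coarse ordering of the items that is fixed by the random seed. Its analysis consists of an exchange argument, Markov's inequality, and the variance of an average. The number of samples is $\poly(1/\eps)$, independent of $n$, which answers a question of Canonne, Li, and Umboh. A brief additional argument improves the profit to $\OPT-\eps$.
\end{abstract}

\section{Introduction}

When an optimization problem is very large, its solution may be too long to write down, and any one user may care about only a few of its coordinates. Local Computation Algorithms (LCAs), due to Rubinfeld, Tamir, Vardi, and Xie~\cite{RTVX11}, compute such coordinates on demand. Separate runs of an LCA share a random seed and nothing else, yet their answers must fit together into one good solution.

Canonne, Li, and Umboh~\cite{CLU25} brought Knapsack into this model. They showed that an LCA which can only look up items needs $\Omega(n)$ lookups to achieve any constant approximation ratio. Their main theorem is that \emph{weighted sampling}, which returns an item with probability equal to its normalized profit, gets around this barrier: there is an LCA with complexity $(1/\eps)^{O(\log^* n)}$ and failure probability $\eps$ whose solution has profit at least $\OPT/2-6\eps$ \cite[Theorem~4.1]{CLU25}. The difficulty is consistency, since every run sees a different sample.

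\subsection{Our results and contributions}

Our main contribution is an elementary proof of that theorem. It also removes the dependence on $n$, which is the first question left open in~\cite{CLU25}.

\begin{theorem}[Main theorem (Informal; see Theorem~\ref{theo:main})]
Given weighted sampling access, there is an LCA for Knapsack with time and query complexity $\poly(1/\eps)$ and failure probability $\eps$, whose solution has profit at least $\OPT/2-4\eps$.
\end{theorem}

The entire proof is in Section~\ref{sec:main}. In Section~\ref{sec:ext}, which is not needed for the main theorem, we use the same lemmas to remove the factor $1/2$.

\begin{theorem}[Informal; see Theorem~\ref{theo:ext}]\label{theo:ext:informal}
The same holds with profit at least $\OPT-9\eps$.
\end{theorem}

\noindent As in~\cite[Theorem~4.1]{CLU25}, these guarantees have an additive term. Section~\ref{sec:discussion} explains why it is unavoidable.

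\paragraph{Technical overview.}
The textbook $1/2$-approximation sorts the items by efficiency $p_i/w_i$ and returns the better of two solutions: the longest prefix that fits, and the most profitable item. To imitate it, the LCA of~\cite{CLU25} divides the items into large, small, and garbage items. It learns quantiles of the efficiencies of the small items, builds from them the auxiliary instance of~\cite{IKY12}, runs the greedy algorithm there, and maps the result back. All runs must learn exactly the same quantiles of a distribution on a huge domain. This calls for the recursive median algorithm of~\cite{ILPS22}, which is the source of the $\log^* n$.

Our observation is that the candidate cut-offs need not be learned at all. Scale the weights so that the \emph{capacity} is $1$. Rounding efficiencies down to multiples of $\eps$ then costs any feasible solution at most $\eps$. Moreover, the items of efficiency at least $2$ weigh at most $1/2$ in total, so they all fit. Hence the cut-offs $\eps,2\eps,\dots,2$ suffice for every instance. Many items may share a rounded efficiency, so we break ties by hashing the items into $\poly(1/\eps)$ buckets.

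This leaves $\poly(1/\eps)$ prefixes, on which all runs agree before drawing any sample. A run only has to decide which prefixes fit, and whether the longest of these beats the best single item. Each decision compares a sample average with a threshold. We shift all the thresholds by one random number taken from the seed, which makes it unlikely that a threshold separates an average from its expectation. The run then behaves as if it knew the exact weights and profits. Feasibility and approximation therefore have to be proved only for exact values, on the original instance.

\subsection{Related Work}

\paragraph{Local Computation Algorithms and reproducibility.}
The closest work is~\cite{CLU25}, which contains the only earlier proof of the theorem that we know of. From it we take the plan of simulating the greedy $1/2$-approximation, and the view of consistency as a form of reproducibility. Stabilizing an estimate by a shared random shift is a known device. It appears in the work of Saks and Zhou~\cite{SZ99} and of Grossman and Liu~\cite{GL19}, and it underlies the reproducible statistical queries and heavy hitters of~\cite[Sections~2 and~3]{ILPS22}. Ordering elements by shared random labels is likewise standard in local algorithms~\cite{NO08,ARVX12}.

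\paragraph{Knapsack.}
The weighted sampling model is due to Ito, Kiyoshima, and Yoshida~\cite{IKY12}, who used it to estimate the optimal value. Our exchange argument is an approximate form of the usual proof that Dantzig's greedy rule~\cite{Dan57} solves Fractional Knapsack; for the $1/2$-approximation, see~\cite[Exercise~3.1]{WS11}. Kumabe and Yoshida~\cite{KY22} already run the greedy algorithm with a randomly reduced capacity. Their goal is low average sensitivity, and their algorithm reads the whole input. Section~\ref{sec:ext} follows their scheme of combining this greedy algorithm with a short list of sets of large items, which in turn goes back to Ibarra and Kim~\cite{IK75}. What we add is the fixed, hashed grid of prefixes, which lets these simple tools replace quantile estimation.

\section{Preliminaries}\label{sec:prelim}

An instance $I$ has items $[n]=\{1,\dots,n\}$, a capacity $K$ known to the algorithm, profits $p_i\ge0$, and weights $w_i\geq 0$. As in~\cite{CLU25}, the profits sum to $1$ and each weight is at most $K$. If $K=0$ then all items fit together, so we assume $K>0$ and divide by it to make $K=1$. We need no assumption on the total weight or on the bit length of the input.

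For $S\subseteq[n]$, write $p(S)=\sum_{i\in S}p_i$ and $w(S)=\sum_{i\in S}w_i$. The set $S$ is \emph{feasible} if $w(S)\le1$, and $\OPT$ is the largest profit of a feasible set. An \emph{$(\alpha,\beta)$-approximate solution} is a feasible set of profit at least $\alpha\OPT-\beta$.

An algorithm accesses $I$ in two ways. A \emph{query} to item $i$ returns $(p_i,w_i)$. A \emph{weighted sample} returns $(i,p_i,w_i)$, where $i$ is drawn with probability $p_i$. Samples are independent of each other and of the seed, so each run gets fresh ones.

\begin{definition}[LCA for Knapsack, \cite{RTVX11,CLU25}]\label{def:lca}
Consider an algorithm that receives an index $i\in[n]$, a read-only random seed $r$, and access to $I$, and keeps no state between runs. It is a \emph{$(t,\delta)$-LCA providing access to an $(\alpha,\beta)$-approximate solution} if it runs in time $t$, and there are $(\alpha,\beta)$-approximate solutions $C(I,r)$ such that, for all $I$ and $i$, it correctly reports whether $i\in C(I,r)$ with probability at least $1-\delta$ over the seed and the samples.
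\end{definition}

Queries, samples, and arithmetic operations have unit cost. In our LCAs, a run computes a description of a whole solution before it looks at $i$, and the failure probability bounds the chance that this description is wrong. In particular, runs can be executed in parallel or in any order.

\section{Algorithmic Result: an LCA from a Fixed Family of Prefixes}\label{sec:main}

\begin{theorem}\label{theo:main}
For every $\eps\in(0,1]$, Algorithm~\ref{alg:main} (\lca) is a $(\poly(1/\eps),\eps)$-LCA providing access to a $(1/2,4\eps)$-approximate solution. Each run uses $O(\eps^{-14})$ weighted samples and one query.
\end{theorem}

This implies \cite[Theorem~4.1]{CLU25}. Indeed, for $\eps<1/12$ our complexity is $(1/\eps)^{O(1)}$, and for $\eps\ge1/12$ the empty set is already $(1/2,6\eps)$-approximate.

Decreasing $\eps$ by a factor of at most $4$, we assume that $\eps\in\{1/4,1/8,1/16,\dots\}$. Set
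\[
B:=2\eps^{-3},\qquad N:=2B/\eps=4\eps^{-4},\qquad m:=2^{10}\eps^{-14}.
\]

\subsection{The Prefixes and the Algorithm}

The seed consists of a uniformly random function $h\colon[n]\to\{0,\dots,B-1\}$ and an independent, uniformly random \emph{shift} $\sigma\in[\eps,2\eps]$. We call the sets $h^{-1}(b)$ \emph{buckets}. Rank the items by rounded efficiency, breaking ties with $h$, and define the \emph{prefixes} $T_B\supseteq T_{B+1}\supseteq\dots\supseteq T_N$ by
\[
\rank(i):=B\left\lfloor\frac{p_i}{\eps w_i}\right\rfloor+h(i),
\qquad
T_j:=\{i:\rank(i)\ge j\}.
\]
Items of weight $0$ have rank $\infty$. The set $T_{j-1}\setminus T_j$ consists of items of equal rank, so it lies in a single bucket. Also, writing $\lambda_j:=\eps\lfloor j/B\rfloor$, which grows from $\lambda_B=\eps$ to $\lambda_N=2$, we have
\begin{equation}\label{eq:cutoff}
p_i\ge\lambda_jw_i\quad\text{for } i\in T_j,
\qquad\qquad
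p_i\le(\lambda_j+\eps)w_i\quad\text{for } i\notin T_j.
\end{equation}
Given weighted samples $x_1,\dots,x_m\in[n]$, we estimate the profit and weight of a prefix by
\[
\hat p(T_j):=\frac1m\sum_{s\,:\,x_s\in T_j}1,
\qquad
\hat w(T_j):=\frac1m\sum_{s\,:\,x_s\in T_j}\frac{w_{x_s}}{p_{x_s}}.
\]

\begin{algorithm}[htbp]
\caption{\lca}\label{alg:main}
\begin{algorithmic}[1]
\Require $i$: queried index; $(h,\sigma)$: seed
\State Draw $m$ weighted samples
\State $\hat J\gets$ the least $j\in\{B,\dots,N\}$ such that $\hat w(T_j)\le1-\sigma$ \label{line:prefix}
\State $\hat a\gets$ the sampled item of largest profit, with ties broken by least index
\State $\hat C\gets\{\hat a\}$ if $p_{\hat a}>\hat p(T_{\hat J})+\sigma$, and $\hat C\gets T_{\hat J}$ otherwise
\State \Return \textsf{yes} if $i\in\hat C$, and \textsf{no} otherwise \Comment{Test $i=\hat a$ or $\rank(i)\ge\hat J$, respectively}
\end{algorithmic}
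\end{algorithm}

We compare the algorithm with its \emph{exact version}, which depends only on the instance and the seed. Let $J$ be the least $j\in\{B,\dots,N\}$ with $w(T_j)\le1-\sigma$. Let $a$ be the item of largest profit in $[n]$, with ties broken by least index. Put
\[
C:=\begin{cases}\{a\}&\text{if }p_a>p(T_J)+\sigma,\\ T_J&\text{otherwise.}\end{cases}
\]
Both $J$ and $\hat J$ exist: by~\eqref{eq:cutoff} we have $w_i\le p_i/2$ on $T_N$, so $w(T_N)$ and $\hat w(T_N)$ are at most $1/2\le1-\sigma$. The set $C$ is always feasible, because $w_a\le1$ and $w(T_J)\le1$.

\subsection{From the Exact Version to a Knapsack LCA}

It remains to show that $C$ has large profit (Lemmas~\ref{lem:buckets} and~\ref{lem:approx}) and that a run recovers it (Lemma~\ref{lem:consistency}). Let $\Delta$ be the largest total profit of a bucket.

\begin{lemma}[Buckets]\label{lem:buckets}
With probability at least $1-\eps/2$ over $h$, we have $\Delta\le p_a+\eps$.
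\end{lemma}
\begin{proof}
Let $Z$ be the sum of $p_ip_k$ over all ordered pairs $i\ne k$ with $h(i)=h(k)$. Then $\E[Z]\le1/B=\eps^3/2$. If some bucket $H$ has $p(H)>p_a+\eps$, then
\[
Z\ge\sum_{i\in H}p_i\,\bigl(p(H)-p_i\bigr)\ge\eps\,p(H)\ge\eps^2.
\]
By Markov's inequality, this has probability at most $\eps/2$.
\end{proof}

\begin{lemma}[Approximation]\label{lem:approx}
For every seed, $\OPT\le p(T_J)+\Delta+5\eps$.
\end{lemma}
\begin{proof}
Let $S$ be an optimal solution. For every $j$, by~\eqref{eq:cutoff} and $w(S)\le1$,
\begin{align*}
\OPT-p(T_j)=p(S\setminus T_j)-p(T_j\setminus S)
&\le(\lambda_j+\eps)\,w(S\setminus T_j)-\lambda_j\,w(T_j\setminus S)\\
&=\eps\,w(S\setminus T_j)+\lambda_j\bigl(w(S)-w(T_j)\bigr)\\
&\le\eps+\lambda_j\bigl(1-w(T_j)\bigr).
\end{align*}
If $J=B$, take $j=B$. Since $\lambda_B=\eps$, we get $\OPT\le p(T_J)+2\eps$. If $J>B$, take $j=J-1$. The minimality of $J$ gives $1-w(T_{J-1})<\sigma\le2\eps$, and $\lambda_{J-1}\le2$, so $\OPT\le p(T_{J-1})+5\eps$. Finally, $p(T_{J-1})\le p(T_J)+\Delta$, because $T_{J-1}\setminus T_J$ lies in one bucket.
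\end{proof}

\begin{lemma}[Consistency]\label{lem:consistency}
For every $h$, we have $\hat C=C$ with probability at least $1-\eps/2$ over $\sigma$ and the samples.
\end{lemma}
\begin{proof}
By~\eqref{eq:cutoff}, every $i\in T_j$ satisfies $w_i\le p_i/\eps$; in particular, $w_i=0$ if $p_i=0$. So $\hat w(T_j)$ is an average of $m$ independent variables with values in $[0,1/\eps]$, each of mean $\sum_{i\in T_j,\,p_i>0}p_i\cdot w_i/p_i=w(T_j)$. The same holds for $\hat p(T_j)$, with mean $p(T_j)$. Each estimate thus has variance at most $1/(\eps^2m)$, and hence expected absolute error at most $1/(\eps\sqrt m)$.

Consider the comparisons
\[
w(T_j)\le1-\sigma\qquad\text{and}\qquad p_a>p(T_j)+\sigma\qquad\qquad(B\le j\le N),
\]
of which there are at most $2N$. Say that a comparison \emph{flips} if its outcome changes when $w(T_j)$ or $p(T_j)$ is replaced by its estimate. For fixed samples, it flips only if $\sigma$ lies in an interval whose length is the absolute error of that estimate. Since $\sigma$ is independent of the samples and has density $1/\eps$,
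\begin{equation}\label{eq:flip}
\Pr[\text{a given comparison flips}]\le\frac{1}{\eps^2\sqrt m}.
\end{equation}
So some comparison flips with probability at most $2N/(\eps^2\sqrt m)=\eps/4$. If none flips, then $\hat J=J$.

If $p_a\le\eps$, then $p_{\hat a}\le p_a\le\sigma$, so neither version selects the single item, and $\hat C=C$ whenever no comparison flips. If $p_a>\eps$, then the samples miss $a$ with probability at most $(1-\eps)^m\le1/(\eps m)\le\eps/8$. Whenever $a$ is sampled and no comparison flips, we have $\hat a=a$ and $\hat C=C$. In both cases, $\Pr[\hat C\ne C]\le3\eps/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By the definition of $C$, we have $p(T_J)\le p(C)$ and $p_a\le p(C)+2\eps$. So whenever $\Delta\le p_a+\eps$, Lemma~\ref{lem:approx} gives
\[
\OPT\le p(T_J)+p_a+6\eps\le2\,p(C)+8\eps,
\]
and $C$ is a $(1/2,4\eps)$-approximate solution. For these seeds $r$, let $C(I,r):=C$. For the other seeds, let $C(I,r)$ be a fixed optimal solution, and count the run as a failure. By Lemmas~\ref{lem:buckets} and~\ref{lem:consistency}, $\hat C=C(I,r)$ with probability at least $1-\eps$. A run draws $m$ samples, queries only item $i$, and performs $O(mN)$ operations.
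\end{proof}

\paragraph{Length of the seed.}
The proof uses only that two given items share a bucket with probability at most $1/B$, so $h$ may be drawn from a universal hash family~\cite{CW79}. The shift may be drawn from the $m$ points $\eps(1+k/m)$ with $0\le k<m$. This adds $1/m$ to~\eqref{eq:flip}, and hence $2N/m\le\eps/8$ to the bound $3\eps/8$ above, so Lemma~\ref{lem:consistency} still holds. Thus $O(\log(n/\eps))$ random bits suffice.

\section{Extension: from One Half to Nearly Optimal}\label{sec:ext}

The factor $1/2$ is lost only because of items of large profit. A run can find all of these, so it can handle them separately, as in~\cite{IK75,KY22}.

\begin{theorem}\label{theo:ext}
For every $\eps\in(0,1]$, there is a $(\poly(1/\eps),\eps)$-LCA providing access to a $(1,9\eps)$-approximate solution.
\end{theorem}
\begin{proof}
Keep $\eps,B,N,h,\sigma$ as in Section~\ref{sec:main}, and add to the seed an independent uniform $\tau\in[0,\eps]$. We choose $m$ at the end.

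\emph{The exact version.} Let $L:=\{i:p_i>\eps\}$, so that $|L|\le1/\eps$. The \emph{level} of a set $A\subseteq L$ is $\sum_{i\in A}\lfloor p_i/\eps^2\rfloor$. Two sets of the same level differ in profit by at most $\eps^2|L|\le\eps$. For each level attained by a feasible subset of $L$, choose a lightest subset of that level, and let $\mathcal F$ be the family of chosen sets. Then $|\mathcal F|\le\eps^{-2}+1$. We compute $\mathcal F$ from $L$ deterministically in $\poly(1/\eps)$ time, by scanning $L$ in order of index and keeping a lightest set of each level.

For $A\in\mathcal F$, let $I_A$ be the instance with capacity $1-w(A)$ whose items are those of $[n]\setminus L$ that weigh at most $1-w(A)$. Rescale its weights to make the capacity $1$, and leave the profits unchanged. (If $w(A)=1$, all its weights are $0$, and we just set the capacity to $1$.) Let $G_A$ be the prefix $T_J$ of $I_A$, so that $A\cup G_A$ is feasible for $I$. Let $C$ be the set $A\cup G_A$ with the largest \emph{score}
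\[
\bigl\lfloor\bigl(p(A)+p(G_A)+\tau\bigr)/\eps\bigr\rfloor,
\]
with ties broken by the level of $A$.

\emph{Approximation.} The existence of $J$ and the proofs of Lemmas~\ref{lem:buckets} and~\ref{lem:approx} need only that the total profit is \emph{at most} $1$. By Lemma~\ref{lem:buckets} applied to $[n]\setminus L$, with probability at least $1-\eps/2$ every bucket has profit at most $2\eps$ outside $L$. In that case, Lemma~\ref{lem:approx} gives $p(G_A)\ge\OPT(I_A)-7\eps$ for all $A\in\mathcal F$. Let $S$ be optimal for $I$, and let $A\in\mathcal F$ have the same level as $S\cap L$. Then $p(A)\ge p(S\cap L)-\eps$. Also $w(A)\le w(S\cap L)$, so $S\setminus L$ is feasible for $I_A$. Hence $p(A\cup G_A)\ge\OPT-8\eps$. Maximizing the score instead of the profit loses at most $\eps$, so $p(C)\ge\OPT-9\eps$.

\emph{The LCA and its consistency.} A run draws $m$ samples from $I$, and uses the sampled items of profit above $\eps$ in place of $L$. It finds each $G_A$ as in Line~\ref{line:prefix} of Algorithm~\ref{alg:main}, where a sample outside $I_A$ contributes $0$ to the estimates. It computes the scores with $\hat p(G_A)$ in place of $p(G_A)$. The estimates have the same error bounds as in Lemma~\ref{lem:consistency}. The run recovers $C$ unless one of the following events occurs, all of which refer to the exact $L$, $\mathcal F$, and $G_A$.
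\begin{enumerate}
\item Some item of $L$ is not sampled. This has probability at most $|L|(1-\eps)^m\le1/(\eps^2m)$.
\item One of the at most $N|\mathcal F|$ weight comparisons flips. Each does so with probability at most $1/(\eps^2\sqrt m)$, by~\eqref{eq:flip}.
\item One of the $|\mathcal F|$ scores changes. Since $\tau$ is independent of $G_A$ and of the samples, each does so with probability at most $\E|\hat p(G_A)-p(G_A)|/\eps\le1/(\eps^2\sqrt m)$.
\end{enumerate}
The total is $O(\eps^{-8}/\sqrt m)$, which is at most $\eps/2$ for a suitable $m=O(\eps^{-18})$. The running time is $\poly(1/\eps)$, and we conclude as in the proof of Theorem~\ref{theo:main}.
\end{proof}

\section{Discussion and Future Work}\label{sec:discussion}

The additive term cannot be dropped, even with weighted sampling, as a variant of the construction in~\cite[Theorem~3.3]{CLU25} shows. Fix $\alpha\in(0,1]$ and an integer $M>1/\alpha$, and give every item weight $K$. Before normalization, give item $1$ profit $M$ and all other items profit $1$. The only $(\alpha,0)$-approximate solution is $\{1\}$. Now pick a uniformly random set of $M^2$ other items, and move all their profit onto one of them. The total profit is unchanged, and no $(\alpha,0)$-approximate solution of this second instance contains item $1$. Couple the samples from the two instances so that they agree outside the chosen set. A run that queries or samples $t$ items of the first instance meets this set with probability at most $tM^2/(n-1)$, and otherwise behaves identically on the second. So failure probability $1/3$ forces $t=\Omega(n)$.

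We chose the parameters to keep the proof short, and the exponents $14$ and $18$ are unlikely to be tight. Determining the optimal dependence on $\eps$ and on the failure probability remains open. Another question is whether a family of candidates fixed by the seed gives equally simple LCAs for packing problems with several constraints.

\end{document}
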